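\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title{Chow motives and the theory of Frobenius automorphisms}
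\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a motivic incarnation for the theory $ACFA$ of Frobenius
automorphisms, over a base variety in characteristic zero. It assigns to every
finite-dimensional difference formula a canonical element of the trace of the
category of constructible Chow motives, and it extends the morphisms of
Denef--Loeser and Nicaise for pseudo-finite fields. Over a finitely generated
field, it gives the exact number of solutions in almost all Frobenius fields.
The main tool is a form of Deligne's conjecture on local terms which holds for
Chow motives and involves no Frobenius twist. We deduce that every Chow motive
is the incarnation of a virtual formula, and that cutting, pasting and
conservation of number generate exactly the motivic identities between ring
formulas.
\end{abstract}
\maketitle

\section{Introduction}
Fix a field $k$ of characteristic zero. Denef and Loeser \cite{DL,DL1} attached
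a virtual Chow motive to each ring formula over $k$, viewed in the theory of
pseudo-finite fields. Nicaise \cite{Ni} did the same over a base variety $S$,
and obtained a morphism
$$\chi_{(c)}:K_0(PFF_S)\rightarrow K_0(CMot_S)\otimes\Q,$$
where $CMot_S$ is his category of constructible effective Chow motives. One
would like to know which motives come from formulas, and what it means for two
formulas to have the same motive. Ring formulas alone do not give a
satisfactory answer. The image of $\chi_{(c)}$ lies in the span of the classes
of varieties, and $\chi_{(c)}$ is not injective \cite{Ha}.

We approach both questions by passing to a larger theory. The field $\F_q$ is
the solution set of one difference equation, $\sigma(x)=x$, in the
\emph{Frobenius field} $(\overline{\F}_q,\ \sigma:x\mapsto x^q)$. Hrushovski
\cite{Hr} proved that the limit theory of the Frobenius fields is $ACFA$, the
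theory of existentially closed difference fields \cite{CH}. Let $K_0(ACFA_S)$
be the Grothendieck ring of its finite-dimensional formulas over $S$ (Section
\ref{formulas}). Interpreting ring formulas in the fixed field gives a morphism
$K_0(PFF_S)\rightarrow K_0(ACFA_S)$.

Here is a basic example. Let $\gamma$ be a finite correspondence from a smooth
projective $k$-variety $X$ to itself. We write $N(\gamma)$ for the class of the
set of points $b$ that occur in the zero-cycle $\gamma(\sigma b)$, counted with
their multiplicities. Their number is a trace of $\gamma$ composed with
Frobenius, so the incarnation has to remember endomorphisms.

For a $\Q$-linear category $\Aa$, let $\tr(\Aa)$ be the vector space generated
by symbols $[M,u]$, linear in $u\in\End(M)$, subject to $[M,vu]=[N,uv]$ for
$u:M\rightarrow N$ and $v:N\rightarrow M$. Our target ring is
$$\T(S)=\tr(CMot_S)[\LL^{-1}],$$
where $\LL$ is the class of the identity of the Lefschetz motive. It receives
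the Hattori--Stallings rank
$\rk:K_0(CMot_S)\otimes\Q\rightarrow\T(S)$, $[M]\mapsto[M,\mathrm{id}]$.
We write $h(X)$ for the contravariant Chow motive of $X$.

\begin{theorem}\label{main}
For each affine $k$-variety $S$, there is a canonical ring morphism
$$\chi_\sigma:K_0(ACFA_S)\rightarrow\T(S)$$
with the following properties.
\begin{itemize}
\item[(i)] If there is a definable $n$-to-one map from $\varphi$ onto $\psi$,
then $\chi_\sigma(\varphi)=n\chi_\sigma(\psi)$.
\item[(ii)] For a ring formula $\varphi$, we have
$\chi_\sigma(\varphi)=\rk\chi_{(c)}(\varphi)$.
\item[(iii)] If $S=\Spec k$, then $\chi_\sigma(N(\gamma))=[h(X),\gamma^*]$.
\item[(iv)] Suppose that $S=\Spec k$, and that $k$ is the fraction field of a
finitely generated ring $R$. Let $\chi_\sigma(\varphi)=[M,u]$. Then there is a
non-zero $r\in R$ such that, for every morphism $R[1/r]\rightarrow\F_q$, the
number of solutions of $\varphi$ in $(\overline{\F}_q,x\mapsto x^q)$ is
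$$\sum_i(-1)^i\tr\bigl(u\circ\Fr\,|\,H^i(M_{\overline{\F}_q},\Q_\ell)\bigr).$$
\end{itemize}
\end{theorem}

Next, let $K^\flat$ be the quotient of $(K_0(ACFA_k)\otimes\Q)[\LL^{-1}]$,
where $\LL=[\sigma(x)=x]$, by the ideal generated by two rules.
\begin{itemize}
\item[(R1)] \emph{Change of variables:} $[\varphi]=n[\psi]$ if there is a
definable $n$-to-one map from $\varphi$ onto $\psi$.
\item[(R2)] \emph{Conservation of number:} $N(\gamma_0)=N(\gamma_1)$ for every
finite correspondence $\gamma$ from $X\times\A^1$ to $X$, with $X$ smooth and
projective.
\end{itemize}
Together with additivity, they are analogues for point counts of the rules of
Kontsevich and Zagier for periods \cite{KZ}.

\begin{theorem}\label{rules}
The morphism $\chi_\sigma$ induces a surjection $K^\flat\rightarrow\T(k)$. This
surjection restricts to an isomorphism on the subring generated by $\LL^{-1}$
and the rational multiples of the classes $N(\gamma)$. That subring contains
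the classes of all ring formulas.
\end{theorem}

Thus two ring formulas have the same class in $\T(k)$ if and only if their
equality follows from the rules. In particular, every identity between
Denef--Loeser motives follows from them. Two points remain open here. We do not
determine the kernel of $\chi_\sigma$ on the whole of $K^\flat$. Also, to return
from $\T(k)$ to the Grothendieck ring of Chow motives we need Kimura's
conjecture (Corollary \ref{kimura}). The two theorems are unconditional.

The difficulty in Theorem \ref{main} is already visible for the equation
$\sigma(x)=g(x)$, with $g$ a birational map of $\mathbb{P}^n$. In general $g$
preserves no dense open subset, so it has no evident action on the motive of
one. On a compactification, the equation may acquire positive-dimensional
families of solutions. Over finite fields, such boundary contributions have
been controlled by Pink \cite{Pi}, Fujiwara \cite{Fu}, Hrushovski \cite{Hr},
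Varshavsky \cite{V1,V2}, and Shuddhodan and Varshavsky \cite{SV}. Their work
already gives cohomological expressions for twisted point counts, on suitable
compactifications. What is new here is a class in Chow motives that is
independent of all choices, additive, and invariant under definable bijections.
One cannot deduce this from counting, since Chow motives are not known to be
determined by Frobenius traces.

Rational equivalence on difference varieties, and its comparison with
correspondences by a moving lemma, go back to \cite{Hr}. Toma\v{s}i\'c
\cite{To} developed Galois stratifications for $ACFA$. We take the idea of
applying categorical traces to correspondences from Gaitsgory and Varshavsky
\cite{GV}. Our main observation is that these traces are governed by naive
local terms even in the absence of Frobenius. The reason is that the error term
is a functor which lowers the dimension of supports.

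\vspace{8pt}
The paper is organized as follows. Section \ref{difference} expresses
difference formulas in terms of \'etale correspondences. Section \ref{traces}
collects what we need about Hochschild homology and motivic sheaves. In Section
\ref{local}, we prove the theorem on local terms (Theorem \ref{locality}). The
morphism $\chi_\sigma$ is constructed in Section \ref{incarnation}. Section
\ref{conservation} contains the proofs of property (iii) and of Theorem
\ref{rules}, and Section \ref{counting} the proof of property (iv).

Unless the context indicates otherwise, schemes are separated and of finite
type over $k$, and varieties are reduced schemes. We identify a point $x$ of a
scheme with $\Spec k(x)$. The base $S$ is an affine $k$-variety.

\section{Difference fields}\label{difference}
\subsection{The Grothendieck ring of $ACFA$}\label{formulas}
By a \emph{model} we mean a model $(K,\sigma)$ of $ACFA$ whose fixed field
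$K^\sigma$ contains $k$. For a tuple $a$ in $K$, let $\Omega(a)$ be the
algebraic closure in $K$ of $k(\sigma^ia\,|\,i\in\Z)$. We use the following
facts from \cite[\S1]{CH}.
\begin{itemize}
\item[(A1)] Every extension of $k$ with a $k$-automorphism embeds in a model.
Models are algebraically closed, and their fixed fields are pseudo-finite.
\item[(A2)] If there is a $k$-isomorphism $\Omega(a)\cong\Omega(a')$ that
commutes with $\sigma$ and maps $a$ to $a'$, then $a$ and $a'$ satisfy the same
formulas over $k$.
\item[(A3)] Every finite set that is definable over $k$ and $a$ is contained in
$\Omega(a)$.
\end{itemize}

A \emph{difference formula} over $S$ is a first order formula
$\varphi(x_1,\ldots,x_m)$ in the language of rings with a symbol $\sigma$, with
coefficients in $\mathcal{O}(S)$. Its solutions in a model are pairs
$(s,a)\in S(K^\sigma)\times K^m$. It is \emph{finite-dimensional} if the
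transcendence degree of $\Omega(s,a)$ over $k$ is bounded, for all solutions in
all models. Definable sets and maps are always given by a single formula, valid
in all models, and definable maps commute with the projection to $S$.

\begin{definition}
The group $K_0(ACFA_S)$ is generated by the finite-dimensional difference
formulas over $S$. The relations say that the class is additive on disjoint
unions and invariant under definable bijections. The fiber product over $S$
makes it a ring.
\end{definition}

\subsection{Correspondences}
\begin{definition}
A \emph{correspondence} $c$ is a pair of morphisms of $S$-schemes
$c_1,c_2:\Gamma\rightarrow X$. It is \emph{quasi-finite} if $c_2$ is
quasi-finite, and \emph{\'etale} if $c_1$ and $c_2$ are \'etale. Its set of
\emph{solutions} in a model is
$$c(K)=\{y\in\Gamma(K)\,|\,c_2(y)=\sigma(c_1(y))\}.$$
A morphism $f:c'\rightarrow c$ consists of $S$-morphisms $X'\rightarrow X$ and
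$\Gamma'\rightarrow\Gamma$ commuting with the two projections. It is
\emph{quasi-finite} if both of these morphisms are.
\end{definition}

If $Z$ is a locally closed subvariety or a point of $X$, we denote by $c_Z$ the
correspondence $\Gamma_Z\rightrightarrows Z$, where
$\Gamma_Z=(c_1^{-1}Z\cap c_2^{-1}Z)_{red}$.

For a solution $y$, the points $c_1(y)$ and $c_2(y)$ lie over the same point of
the scheme $X$. Hence a stratification $X=\coprod X_i$ gives
$c(K)=\coprod c_{X_i}(K)$. If $c$ is quasi-finite, the fields $k(y)$, $k(c_2y)$
and $k(c_1y)$ have the same transcendence degree. Their common algebraic
closure is therefore stable under $\sigma^{\pm1}$, and equals $\Omega(y)$. So
the solutions of $c$ form a finite-dimensional definable set.

\begin{lemma}\label{strat}
For each quasi-finite correspondence $c$, there is a stratification of $X$ into
smooth irreducible varieties $X_i$ such that all $c_{X_i}$ are \'etale.
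\end{lemma}
\begin{proof}
Take a smooth irreducible open subset $U$ of $X_{red}$. The components of
$\Gamma_U$ have dimension at most $\dim U$. If a component has a non-dense image
under $c_1$ or $c_2$, we remove the closure of that image from $U$. The other
components are generically \'etale over $U$ under both maps, and we remove the
closures of the images of the non-\'etale loci. Then $c_U$ is \'etale, and we
conclude by Noetherian induction.
\end{proof}

\begin{lemma}\label{charts}
{\rm(a)} Every finite-dimensional formula admits a definable injection into the
set of solutions of a quasi-finite correspondence.

{\rm(b)} Let $D$ and $D'$ be definable sets of solutions of quasi-finite
correspondences $c$ and $c'$, and let $g:D\rightarrow D'$ be a definable map
with finite fibers. There are a quasi-finite correspondence $c''$, quasi-finite
morphisms $f:c''\rightarrow c$ and $f':c''\rightarrow c'$, and a definable set
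$G$ of solutions of $c''$ which $(f,f')$ maps bijectively onto the graph of $g$.
\end{lemma}
\begin{proof}
(a) Let $d$ bound the transcendence degrees, and let $(s,a)$ be a solution. The
transcendence degree of $\sigma^ia$ over $k(s,a,\ldots,\sigma^{i-1}a)$ is
non-increasing in $i$, so it vanishes for $i\geq d$. Put
$b=(s,a,\ldots,\sigma^da)$, a point of $X=\A^{m(d+1)}_S$. Then $\sigma b$ is
algebraic over $k(b)$. Comparing transcendence degrees, we see that $b$ is
algebraic over $k(\sigma b)$. So $(b,\sigma b)$ lies in a locally closed subset
of $X\times_SX$ that is quasi-finite over the second factor. By compactness,
finitely many such subsets suffice for all solutions, and we may take them
disjoint. Let $\Gamma$ be their disjoint union.

(b) By (A3), $\Omega(y)=\Omega(g(y))$. So $(c_1y,c_1'g(y))$ lies in a locally
closed subset $Z$ of $X\times_SX'$ that is quasi-finite over both factors.
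Again finitely many disjoint subsets $Z$ suffice. Take
$c''=\coprod_Z(c\times_Sc')_Z$.
\end{proof}

\subsection{Quantifier elimination}
Let $c$ be quasi-finite. We denote by $\Def(c)$ the $\Q$-span of the
characteristic functions of definable sets of solutions of $c$. This is the
algebra of locally constant functions on the compact space of types of
solutions. A quasi-finite morphism $f:c'\rightarrow c$ of quasi-finite
correspondences gives a map $f_*:\Def(c')\rightarrow\Def(c)$, by summation over
the fibers.

\begin{prop}\label{span}
The space $\Def(c)$ is spanned by the functions $f_*1$, where
$f:c'\rightarrow c$ is quasi-finite and $c'$ is \'etale.
\end{prop}
\begin{proof}
By Lemma \ref{strat}, the span does not change if we allow all quasi-finite
$c'$. Fiber products then show that it is a subalgebra containing $1$. So it is
enough to show that it separates types.

Let $y\in c(K)$ and $y'\in c(K')$ be solutions at which all $f_*1$ agree. Taking
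for $\Gamma'$ the closed subsets of $\Gamma$, we see that $y$ and $y'$ lie over
the same point of $\Gamma$.

Let $E\subset\Omega(y)$ be a finite extension of $k(c_1y)$. Choose a variety
$X'$ with function field $E$, quasi-finite over $X$. Choose a variety $\Gamma'$
with function field $k(y)\,E\,\sigma(E)$. The inclusion of $E$, the restriction
of $\sigma$ to $E$, and the inclusion of $k(y)$ define rational maps from
$\Gamma'$ to $X'$, $X'$ and $\Gamma$. After shrinking $\Gamma'$, they are
quasi-finite morphisms. We obtain a quasi-finite morphism $c'\rightarrow c$
along which $y$ lifts. Hence $y'$ lifts too, and the lift lies over the generic
point of $\Gamma'$.

In other words, there is a $k$-embedding
$\tau:k(y)E\sigma(E)\rightarrow K'$ with $\tau(y)=y'$, such that
$\tau\sigma=\sigma\tau$ on $E$. As $E$ grows, these embeddings form an inverse
system of non-empty finite sets. An element of the limit is an isomorphism
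$\Omega(y)\cong\Omega(y')$ as in (A2).
\end{proof}

\section{Traces and motives}\label{traces}
\subsection{Hochschild homology}
In this subsection, $\Aa$ is a small stable $\Q$-linear $\infty$-category, or
equivalently a pretriangulated dg category. A bimodule is a functor $M(A,B)$
from $\Aa^{op}\times\Aa$ to complexes of vector spaces, exact in each variable.
Let $HH(\Aa,M)$ be its Hochschild complex. For an exact endofunctor $\Phi$, put
$\Tr(\Phi)=HH(\Aa,\RHom(-,\Phi-))$. We write $HH(\Aa)$ for $\Tr(\mathrm{id})$.
The following properties are standard; see \cite{Ke,HSS,GKRV}.
\begin{itemize}
\item[(H1)] The complex $HH(\Aa,M)$ is functorial in the pair $(\Aa,M)$ and
exact in $M$. It is compatible with filtered colimits and tensor products of
pairs. If $\Aa$ is a finite product of categories $\Aa_i$, it is the direct sum
of the complexes $HH(\Aa_i,M|_{\Aa_i})$.
\item[(H2)] Each $u\in H^0M(A,A)$ has a class $[A,u]\in HH_0(\Aa,M)$, linear in
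$u$. For $w\in H^0M(A,B)$ and $v:B\rightarrow A$, we have $[A,vw]=[B,wv]$.
\item[(H3)] $\Tr(FG)\cong\Tr(GF)$ for exact functors $F,G$ in opposite
directions.
\item[(H4)] For a recollement of $\Aa$, with triangle
$i_*i^!\rightarrow\mathrm{id}\rightarrow j_*j^*$, the functors $i_*$ and $j^*$
induce a triangle
$\Tr(i^!\Phi i_*)\rightarrow\Tr(\Phi)\rightarrow\Tr(j^*\Phi j_*)$.
\item[(H5)] Suppose that $\Aa$ is generated, as a thick subcategory, by a full
additive subcategory $\mathcal{H}$ with $\Hom(A,B[n])=0$ for
$A,B\in\mathcal{H}$ and $n>0$. Then $HH_0(\Aa)$ is the trace of the homotopy
category of $\mathcal{H}$.
\end{itemize}
Property (H4) results from (H1) and (H3), so $\Phi$ need not preserve any
subcategory. Property (H5) holds because, by Morita invariance, the Hochschild
complex can be computed on $\mathcal{H}$, where it has no terms in negative
homological degree.

\subsection{Motivic sheaves}
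Let $D(X)$ be the category of constructible Beilinson motives over $X$, with
unit $\one$; see \cite{CD1}, and \cite{RS} for the $\infty$-categorical version.
These categories carry the six operations, and satisfy base change,
localization and purity. They depend only on $X_{red}$. They are
\emph{continuous}: $D$ takes cofiltered limits along affine maps to colimits.

If $X$ is smooth, then $(p:Y\rightarrow X)\mapsto p_*\one$ extends to a fully
faithful functor from Chow motives over $X$ to the homotopy category of $D(X)$.
Here cycles act through their fundamental classes \cite{Ji}. Over a field $F$ of
characteristic zero, the Chow motives, with all their Tate twists, satisfy the
hypothesis of (H5) \cite{Bo}. Therefore
\begin{equation}\label{field}
HH_0(D(F))=\T(F).
\end{equation}

\section{Local terms}\label{local}
\subsection{Two trace groups}
To a correspondence $c$ we attach two bimodules on $D(X)$:
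\begin{align*}
M^!_c(A,B)&=\RHom(A,c_{1!}c_2^!B),\\
M^*_c(A,B)&=\RHom(A,c_{1*}c_2^!B)=\RHom(c_{2!}c_1^*A,B).
\end{align*}
Let $T^!(c)$ and $T^*(c)$ be their groups $HH_0$. The natural transformation
$c_{1!}\rightarrow c_{1*}$ induces a map
$$\iota:T^!(c)\rightarrow T^*(c).$$

By Yoneda's lemma,
$$M_c^!(A,B)=\RHom(A,c_{1!}-)\otimes_{D(\Gamma)}\RHom(c_{2!}-,B).$$
So we can define maps of bimodules on $M_c^!$ by formulas that are natural in a
triple
$$(P,\quad a:A\rightarrow c_{1!}P,\quad b:c_{2!}P\rightarrow B),
\qquad P\in D(\Gamma).$$
For example, $\iota(P,a,b)=b\circ c_{2!}(a^\sharp)$. Here
$a^\sharp:c_1^*A\rightarrow P$ is $c_1^*a$, followed by the map
$c_1^*c_{1!}P\rightarrow P$ of restriction to the diagonal of
$\Gamma\times_X\Gamma$.

A morphism $f:c'\rightarrow c$ induces a map
$f_!:T^!(c')\rightarrow T^!(c)$, by $(P,a,b)\mapsto(f_!P,f_!a,f_!b)$. This is
functorial in $f$. In particular, the morphism to the identity correspondence
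of $S$ gives an \emph{integral}
$$\textstyle\int_c:T^!(c)\rightarrow HH_0(D(S)).$$
On the other hand, an \'etale correspondence has a \emph{unit class}
$$1_c=[\one,\ c_{2!}c_2^*\one\rightarrow\one]\in T^*(c).$$
The following proposition lets us integrate the unit class, with no properness
assumption.

\begin{prop}\label{compare}
If $c$ is quasi-finite, then $\iota$ is an isomorphism.
\end{prop}
\begin{proof}
Let $\Psi$ be the cone of $c_{1!}c_2^!\rightarrow c_{1*}c_2^!$. By (H1), it
suffices to show that $\Tr(\Psi)=0$. Let $D_d\subset D(X)$ consist of the
objects supported on a closed subset of dimension at most $d$.

If $A$ is supported on such a subset $Z$, then $c_2^!A$ is supported on
$W=c_2^{-1}Z$, and $\dim W\leq d$. Factor $c_1|_W$ as a dense open immersion
$j:W\rightarrow\overline{W}$ followed by a proper morphism. The cone of
$j_!\rightarrow j_*$ is supported on $\overline{W}\setminus W$. Hence
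$\Psi(D_d)\subset D_{d-1}$.

Now apply (H3) to $\Psi:D_d\rightarrow D_{d-1}$ and the inclusion
$D_{d-1}\rightarrow D_d$. We get $\Tr(\Psi|_{D_d})\cong\Tr(\Psi|_{D_{d-1}})$
for all $d$. Since $D_{\dim X}=D(X)$ and $D_{-1}=0$, we are done.
\end{proof}

From now on, we write $T(c)$ for either group when $c$ is quasi-finite.

\subsection{The local term at a point}
Let $c$ be quasi-finite, and let $x$ be any point of the scheme $X$. The scheme
$\Gamma_x$ is finite \'etale over $x$ via $c_2$. By transcendence degrees, the
same holds via $c_1$. So $\Gamma_x$ is open and closed in the fiber
$c_2^{-1}(x)$, and closed in the fiber $c_1^{-1}(x)$. Write
$g:\Gamma_x\rightarrow\Gamma$ for the inclusion. Base change yields natural maps
$$\rho:x^*c_{1!}\rightarrow(c_x)_{1!}\,g^*,\qquad
\lambda:(c_x)_{2!}\,g^*\rightarrow x^*c_{2!}.$$

\begin{definition}
The \emph{local term} $\loc_x:T(c)\rightarrow T(c_x)$ is induced by the functor
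$x^*$, together with the map $u\mapsto x^*u\circ\lambda$ on $M_c^*$.
\end{definition}

On $M_c^!$, it is given by
\begin{equation}\label{loctriple}
(P,a,b)\mapsto(g^*P,\ \rho\circ x^*a,\ x^*b\circ\lambda).
\end{equation}
Indeed, $g^*(a^\sharp)=(\rho\circ x^*a)^\sharp$, because restriction to the
diagonal commutes with base change and with restriction to closed subsets. If
$c$ is \'etale, then $\loc_x1_c=1_{c_x}$.

\begin{lemma}\label{push}
Let $f:c'\rightarrow c$ be a quasi-finite morphism of quasi-finite
correspondences. For $e\in T(c')$ and $x\in X$,
$$\loc_xf_!e=\sum_{f(x')=x}f_!\loc_{x'}e.$$
\end{lemma}
\begin{proof}
The reduced fiber $F$ of $X'$ over $x$ is a finite disjoint union of points, and
$f^{-1}(\Gamma_x)=(c_1')^{-1}F\cap(c_2')^{-1}F$. Formula \eqref{loctriple} also
defines a map $\loc_F:T(c')\rightarrow T(c'_F)$. Base change for $f_!$ along $x$
and along $\Gamma_x$ carries the maps $\rho,\lambda$ for $c'$ to those for $c$.
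So $\loc_xf_!=f_!\loc_F$. By (H1), $T(c'_F)=\bigoplus_{x'\in F}T(c'_{x'})$, and
the components of $\loc_F$ are the maps $\loc_{x'}$.
\end{proof}

\begin{lemma}\label{exact}
Let $c$ be quasi-finite.

{\rm(a)} If $i:Z\rightarrow X$ is a closed subvariety with open complement
$j:U\rightarrow X$, then $i_*$ and $j^*$ induce an exact sequence
$T(c_Z)\rightarrow T(c)\rightarrow T(c_U)$. The first map preserves local terms
at points of $Z$, and the second at points of $U$.

{\rm(b)} If $\eta$ is a generic point of $X$, then $\loc_\eta$ induces an
isomorphism $\varinjlim_{U\ni\eta}T(c_U)\cong T(c_\eta)$.
\end{lemma}
\begin{proof}
(a) By base change,
$$i^*c_{2!}c_1^*i_*=(c_Z)_{2!}(c_Z)_1^*,\qquad
j^*c_{2!}c_1^*j_!=(c_U)_{2!}(c_U)_1^*.$$
Pass to right adjoints, and apply (H4) to $\Phi=c_{1*}c_2^!$. The statement on
local terms follows from their definition on $M_c^*$.

(b) By continuity, $D(\eta)=\varinjlim D(U)$. By (H1), it remains to compare the
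bimodules. For $A,B\in D(X)$, let $A_U$ be the extension by zero of $A|_U$. Then
$M^*_{c_U}(A|_U,B|_U)$ is the term $V=U$ of the double system
$$\RHom\bigl((c_{2!}c_1^*A_U)|_V,B|_V\bigr),\qquad \eta\in U,\ \eta\in V.$$
The colimit over $V$ is $\RHom(\eta^*c_{2!}c_1^*A_U,\eta^*B)$. For small $U$,
the finite set $c_1(c_2^{-1}\eta)$ meets $U$ at most in $\eta$. This complex is
then $M^*_{c_\eta}(\eta^*A,\eta^*B)$.
\end{proof}

\begin{theorem}[Locality]\label{locality}
Let $c$ be a quasi-finite correspondence. An element of $T(c)$ whose local terms
vanish at all points of $X$ is zero.
\end{theorem}
\begin{proof}
Let $e$ be such an element, and let $\eta$ be a generic point of $X$. By Lemma
\ref{exact}(b), $e$ restricts to zero on an open neighbourhood $U$ of $\eta$. By
Lemma \ref{exact}(a), it comes from an element of $T(c_{X\setminus U})$, all of
whose local terms vanish. We conclude by Noetherian induction.
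\end{proof}

Suppose for instance that $c_1$ is proper and $S=\Spec k$. A map
$u:c_{2!}c_1^*A\rightarrow A$ then acts on the motive with compact supports of
$A$. The class of this endomorphism in $\T(k)$ is $\int_c[A,u]$, so it depends
only on the maps that $u$ induces on stalks. This is the form of Deligne's
conjecture announced in the abstract.

\subsection{Constructible Chow motives}
\begin{prop}\label{target}
There is a canonical ring isomorphism $\T(S)\cong HH_0(D(S))$.
\end{prop}
\begin{proof}
By the definition of $CMot_S$ in \cite[\S6]{Ni}, an element $a$ of $\T(S)$ is
given by a stratification of $S$ into smooth strata $j_i:S_i\rightarrow S$, and
a Chow motive $M_i$ with an endomorphism $u_i$ on each stratum. Put
$$\theta(a)=\sum_i[j_{i!}M_i,j_{i!}u_i].$$
Its local term at $s$ is the fiber $a_s$ in $\T(k(s))=HH_0(D(s))$. By Theorem
\ref{locality}, $\theta$ is independent of the stratification, and it is
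multiplicative.

Chow motives and their morphisms over $k(s)$ spread out to a dense open subset
of the closure of $s$, and so do equalities between morphisms. By Noetherian
induction, an element of $\T(S)$ with zero fibers is zero. So $\theta$ is
injective.

Finally, let $e\in HH_0(D(S))$, and spread out its local term at a generic point
of $S$ to an element $a$. By Lemma \ref{exact}, $e-\theta(a)$ comes from a
proper closed subset of $S$. So $\theta$ is surjective, by Noetherian induction.
\end{proof}

\section{A motivic incarnation for difference formulas}\label{incarnation}
\subsection{Artin motives}
Let $c$ be quasi-finite, and let $x\in X$. We view Artin motives over $x$ as
\'etale sheaves of finite-dimensional $\Q$-vector spaces. An \emph{Artin pair}
$(V,u)$ consists of such a sheaf and of morphisms
$u_y:c_1^*V\rightarrow c_2^*V$ over the points $y$ of $\Gamma_x$. Since $c_x$ is
\'etale, it has a class $[V,u]\in T(c_x)$.

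Fix $y\in\Gamma_x$, an algebraic closure $\Omega$ of $k(y)$, and the
corresponding geometric point $\bar y$. Let $\Sigma_y$ be the set of
$k$-automorphisms $\sigma$ of $\Omega$ with $\sigma(c_1\bar y)=c_2\bar y$. It is
a torsor under the absolute Galois group $G$ of $k(x)$. Let $V_1$ and $V_2$ be
the stalks of $V$ at $c_1\bar y$ and $c_2\bar y$. Both $u_y$ and
$\sigma\in\Sigma_y$ map $V_1$ to $V_2$. The \emph{character} of the pair is the
function
$$(y,\sigma)\mapsto\tr(\sigma^{-1}u_y\,|\,V_1).$$

\begin{lemma}\label{artin}
A linear combination of Artin pairs whose character is zero has class zero in
$T(c_x)$.
\end{lemma}
\begin{proof}
Both the class and the character satisfy the relations (H2). Since Artin motives
are semisimple, we may treat one point $y$ at a time, and assume that the
combination is $\sum_V[V,u_V]$, with $V$ running over non-isomorphic irreducible
sheaves.

Put $E=\End(V)$, and identify $V_1$ with $V_2$ by means of an element of
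$\Sigma_y$. By the density theorem, $\Q[G]$ surjects onto the product of the
algebras $\End_E(V_1)$. So each $u_V$ is orthogonal to $\End_E(V_1)$ for the
trace form on $\End_\Q(V_1)$. This says that $u_V$ lies in $[E,\End_\Q(V_1)]$.

The space $W$ of morphisms $c_1^*V\rightarrow c_2^*V$ over $y$ is an
$E$-sub-bimodule of $\End_\Q(V_1)$. It is a direct summand, because
$E\otimes_\Q E^{op}$ is semisimple. Hence $u_V\in[E,W]$, and $[V,u_V]=0$ by
(H2).
\end{proof}

\begin{prop}\label{epsilon}
There is a unique family of linear maps $\varepsilon_c:\Def(c)\rightarrow T(c)$,
for $c$ quasi-finite, such that
\begin{itemize}
\item $\varepsilon_c(1)=1_c$ when $c$ is \'etale,
\item $\varepsilon_cf_*=f_!\varepsilon_{c'}$ for each quasi-finite morphism
$f:c'\rightarrow c$.
\end{itemize}
\end{prop}
\begin{proof}
By Proposition \ref{span}, we have to put $\varepsilon_c(f_*1)=f_!1_{c'}$ for
$c'$ \'etale. If this is well defined, both properties follow.

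So suppose that $\sum a_if_{i*}1=0$, with $f_i:c^{(i)}\rightarrow c$ quasi-finite
and $c^{(i)}$ \'etale. By Theorem \ref{locality}, we need to show that
$\sum a_if_{i!}1_{c^{(i)}}$ has zero local term at each $x\in X$.

Let $f:c'\rightarrow c$ be one of these morphisms. By Lemma \ref{push},
$\loc_xf_!1_{c'}$ is the class of an Artin pair $(V,u)$. The stalk $V_1$ has as a
basis the geometric points $x'$ of $X'$ over $c_1\bar y$. The map $u_y$ sends
$x'$ to $\sum c'_2(y')$. The sum runs over the geometric points $y'$ of
$\Gamma'$ over $\bar y$ such that $c_1'(y')=x'$, and such that $c_2'(y')$ lies
over the same point of the scheme $X'$ as $x'$.

Therefore the character at $(y,\sigma)$ is the number of lifts $y'$ of $\bar y$
with $c_2'(y')=\sigma(c_1'(y'))$. Embed $(\Omega,\sigma)$ in a model, using
(A1). Then $\bar y$ is a solution of $c$, and this number is $(f_*1)(\bar y)$.
So our linear combination has character zero, and Lemma \ref{artin} applies.
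\end{proof}

\subsection{Construction of the morphism}
\begin{definition}
Let $\varphi$ be a finite-dimensional formula over $S$. By Lemma
\ref{charts}(a), it is in definable bijection with a set $D$ of solutions of a
quasi-finite correspondence $c$. We put
$$\chi_\sigma(\varphi)=\textstyle\int_c\varepsilon_c(1_D)
\ \in\ HH_0(D(S))=\T(S).$$
\end{definition}

We will use the following principle. It follows from the uniqueness part of the
proof of \cite[Theorem 8.7]{Ni}, together with constructible resolution of
singularities \cite[\S5]{Ni}.
\begin{itemize}
\item[(U)] Consider an additive map from $K_0(PFF_S)$ to a $\Q$-vector space
which satisfies rule (R1) for ring formulas. It is determined by its values on
smooth projective varieties over smooth locally closed subsets of $S$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}: existence, (i) and (ii)]
Let $D\rightarrow D'$ be a definable $n$-to-one surjection, and choose
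$c'',f,f',G$ as in Lemma \ref{charts}(b). Then $f_*1_G=1_D$ and
$f'_*1_G=n1_{D'}$. By Proposition \ref{epsilon},
$$\textstyle\int_c\varepsilon_c(1_D)=\int_{c''}\varepsilon_{c''}(1_G)
=n\int_{c'}\varepsilon_{c'}(1_{D'}).$$
This proves (i). The case $n=1$ shows that $\chi_\sigma$ is well defined, and
invariant under definable bijections. It is additive, since $\varepsilon_c$ is
linear.

By Proposition \ref{span}, it suffices to check multiplicativity for two \'etale
correspondences $c$ and $c'$. The external tensor product over $S$ commutes with
the functors $f_!$ and $f^*$. So it induces pairings
$T^?(c)\otimes T^?(c')\rightarrow T^?(c\times_Sc')$ for $?=\,!$ and $?=*$. These
commute with $\iota$. The first commutes with the integrals, and the second
sends $1_c\otimes1_{c'}$ to $1_{c\times_Sc'}$. Hence $\chi_\sigma$ is a ring
morphism.

The $K^\sigma$-points of an $S$-variety $p:X\rightarrow S$ are the solutions of
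the identity correspondence of $X$. So their class is
$[p_!\one,\mathrm{id}]$. If $X$ is smooth and projective over a smooth locally
closed subset of $S$, this is the rank of its constructible Chow motive. Now
(ii) follows from (i) and (U).
\end{proof}

\section{Conservation of number}\label{conservation}
In this section, $S=\Spec k$. For smooth varieties $X$ and $Y$, let $\Cor(X,Y)$
be the group of finite correspondences. Its elements are the cycles on
$X\times Y$ whose components are finite and surjective over a component of $X$.

For $\gamma\in\Cor(X,Y)$ and a geometric point $a$ of $X$, write
$\gamma(a)=\sum_bm_\gamma(a,b)\,b$. The integer $m_\gamma(a,b)$ is the degree of
the branch of $\gamma$ through $(a,b)$ over the strict henselization of $X$ at
$a$. The function $m_\gamma$ is constructible. It is linear in $\gamma$,
multiplicative under external products, and
\begin{equation}\label{compose}
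m_{\beta\circ\alpha}(a,a')=\sum_bm_\alpha(a,b)\,m_\beta(b,a').
\end{equation}
For $X$ smooth and projective and $\gamma\in\Cor(X,X)$, the class from the
introduction is
$$N(\gamma)=\sum_{n\neq0}n\,[\{b\in X\,|\,m_\gamma(\sigma b,b)=n\}].$$

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $\Gamma$ be the support of $\gamma$. Let $c_2$ be its projection to the
source, and $c_1$ its projection to the target. Then $c_2$ is finite, $c_1$ is
proper, and $N(\gamma)$ is the class of the function $m_\gamma\in\Def(c)$. By
purity, the fundamental class of the cycle $\gamma$ is a morphism
$u:c_{2!}\one\rightarrow\one$. It induces $\gamma^*$ on $h(X)$, so that
$\int_c[\one,u]=[h(X),\gamma^*]$. We will show that
$[\one,u]=\varepsilon_c(m_\gamma)$.

At a geometric point $\bar y$ of $\Gamma$, the map $u$ induces a scalar
$u_{\bar y}\in\End(\one)=\Q$. Choose a connected \'etale neighbourhood $V$ of
$c_2\bar y$, and an open and closed part $\Gamma'$ of $\Gamma\times_XV$ whose
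fiber over $c_2\bar y$ is $\{\bar y\}$. The composition
$$\one_V\rightarrow c_{2*}\one_{\Gamma'}\xrightarrow{\ u\ }\one_V$$
is a rational number. At $c_2\bar y$, it equals $u_{\bar y}$. At the generic
point of $V$, it equals the degree of $\gamma|_{\Gamma'}$. Hence
$u_{\bar y}=m_\gamma(\bar y)$.

Stratify $X$ as in Lemma \ref{strat}, so finely that $m_\gamma$ is constant on
each connected component $\Gamma_{ij}$ of each $\Gamma_{X_i}$. Call its value
$m_{ij}$. The \'etale correspondences $\Gamma_{ij}\rightrightarrows X_i$ map to
$c$ by morphisms $f_{ij}$, and $m_\gamma=\sum m_{ij}f_{ij*}1$ in $\Def(c)$. By
Lemma \ref{push}, the local term of $\varepsilon_c(m_\gamma)$ at $x$ is the class
of the Artin pair $(\one,(m_\gamma(y))_y)$. This is also the local term of
$[\one,u]$. We conclude by Theorem \ref{locality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rules}]
For $X$ and $Y$ smooth and projective, the quotient of $\Cor(X,Y)$ by
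$\A^1$-homotopy is the Chow group of correspondences of degree zero
\cite[Theorem 7.1]{FV}. The trace of a category does not change when we pass to
the opposite category, or to the pseudo-abelian envelope. So $\tr(CMot_k)$ has
the following presentation. It is generated by the symbols $[h(X),\gamma^*]$,
additive in $\gamma\in\Cor(X,X)$. The relations identify $\gamma_0$ with
$\gamma_1$, as in (R2), and $\beta\circ\alpha$ with $\alpha\circ\beta$.

By Theorem \ref{main}(i) and (iii), $\chi_\sigma$ factors through $K^\flat$. We
claim that $\nu[h(X),\gamma^*]=N(\gamma)$ defines a map in the other direction.
It is additive in $\gamma$, and it respects the first relation by (R2). For the
second, use \eqref{compose} and (R1). They show that $N(\beta\circ\alpha)$ and
$N(\alpha\circ\beta)$ are the classes of the following functions on $X\times Y$:
$$(a,b)\mapsto m_\alpha(\sigma a,b)\,m_\beta(b,a),\qquad
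(a',b)\mapsto m_\beta(\sigma b,a')\,m_\alpha(a',b).$$
These correspond under the definable bijection $a'=\sigma a$, because
$m_\beta(\sigma b,\sigma a)=m_\beta(b,a)$.

The map $\nu$ is multiplicative. It sends
$\LL=[h(\mathbb{P}^1),\mathrm{id}]-1$ to $\LL$, so it extends to $\T(k)$. By
Theorem \ref{main}(iii), $\chi_\sigma\circ\nu$ is the identity. The image of
$\nu$ is the subring in the statement.

Finally, the maps $\varphi\mapsto[\varphi]$ and
$\varphi\mapsto\nu\chi_\sigma(\varphi)$ from $K_0(PFF_k)$ to $K^\flat$ satisfy
(R1), and they agree on smooth projective varieties. By (U), they are equal.
\end{proof}

\begin{cor}\label{kimura}
For ring formulas $\varphi$ and $\psi$ over $k$, consider the following
conditions.
\begin{itemize}
\item[(a)] $\chi_{(c)}(\varphi)=\chi_{(c)}(\psi)$ as virtual Chow motives, with
$\LL$ inverted.
\item[(b)] $[\varphi]=[\psi]$ in $K^\flat$.
\item[(c)] $\chi_{(c)}(\varphi)=\chi_{(c)}(\psi)$ as virtual numerical motives.
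\end{itemize}
Then {\rm(a)} implies {\rm(b)}, and {\rm(b)} implies {\rm(c)}. If Chow motives
over $k$ are finite-dimensional in the sense of Kimura, the three conditions are
equivalent.
\end{cor}
\begin{proof}
By Theorems \ref{main}(ii) and \ref{rules}, condition (b) says that the two
virtual motives have the same rank in $\T(k)$. So (a) implies (b).

Numerical motives are semisimple \cite{Ja}. Their trace is the direct sum of the
spaces $E/[E,E]$, where $E$ runs over the endomorphism algebras of the simple
objects, and $1\notin[E,E]$. Hence the rank is injective on virtual numerical
motives, and (b) implies (c).

For finite-dimensional motives, numerically trivial endomorphisms are nilpotent
\cite{Ki}. So numerical isomorphisms lift, and (c) implies (a).
\end{proof}

\section{Counting solutions}\label{counting}
Let $S=\Spec k$, where $k$ is the fraction field of a finitely generated ring
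$R$. We may replace $R$ by $R[1/r]$ whenever this is convenient. A closed subset
$Z$ of $X$ is \emph{invariant} under a correspondence $c$ if
$c_2^{-1}Z\subset c_1^{-1}Z$. We need four known results.
\begin{itemize}
\item[(C1)] A sentence over $R$ that holds in all models holds in
$(\overline{\F}_q,x\mapsto x^q)$ for every morphism $R[1/r]\rightarrow\F_q$, for
a suitable $r\neq0$. This follows from the theorem that the non-principal
ultraproducts of Frobenius fields satisfy $ACFA$ \cite{Hr,SV}.
\item[(C2)] Let $c$ be an \'etale correspondence, with $X$ and $\Gamma$
irreducible. After replacing $X$ by a dense open subset, $c$ has a dense
compactification $\bar c:\overline\Gamma\rightrightarrows\overline X$ with the
following property. There is an open cover $\overline X=\bigcup X_\alpha$ such
that $X_\alpha\setminus X$ is invariant under $\bar c_{X_\alpha}$, for each
$\alpha$ \cite[\S2]{V2}, \cite[\S1]{SV}.
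\item[(C3)] Over an algebraically closed field, define $T^!_\ell(c)$ and
$T^*_\ell(c)$ as before, using constructible $\ell$-adic complexes. There is a
map from $T^*_\ell(c)$ to the zeroth Borel--Moore homology group of
$\Fix(c)=\{c_1=c_2\}$. It sends $[A,u]$ to the Lefschetz--Verdier class of $u$.
It commutes with proper push-forward, and with restriction to open subsets of
$\Gamma$ \cite{GV}.
\item[(C4)] Let $Z\subset X$ be a closed subscheme whose ideal $I$ satisfies
$c_1^*I\subset(c_2^*I)^2$. Then $\Fix(c)\cap c_2^{-1}Z$ is open and closed in
$\Fix(c)$. On this part, the Lefschetz--Verdier class of $u$ is that of its
restriction to $Z$ \cite[Theorem 2.1.3]{V1}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
\emph{1. Reductions.} Consider the two sides of the desired equality as
functions of the morphism $R\rightarrow\F_q$, up to localization of $R$. By
(C1), both are additive and satisfy (R1). By Proposition \ref{span} and Lemma
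\ref{strat}, we may assume that $\varphi$ is the set of solutions of an \'etale
correspondence $c$, with $X$ and $\Gamma$ smooth and irreducible. By induction
on $\dim X$, we may shrink $X$.

We can arrange that $\Gamma\rightarrow X\times X$ is finite. Indeed, by
Zariski's main theorem, $\Gamma$ is dense and open in a scheme that is finite
over $X\times X$. The complement has dimension less than $\dim X$, and we remove
the closure of its first projection from $X$.

Now apply (C2), and include $X$ among the sets $X_\alpha$. The finiteness
condition gives $\overline\Gamma_X=\Gamma$. Let $\Gamma^\circ$ be the union of
the open subsets $\overline\Gamma_{X_\alpha}$ of $\overline\Gamma$, and let
$c^\circ$ be the correspondence $\Gamma^\circ\rightrightarrows\overline X$. The
boundary $\partial=\overline X\setminus X$ is invariant under $c^\circ$. So if
$I$ is its ideal, there is an integer $m$ such that
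\begin{equation}\label{inv}
(c_1^\circ)^{-1}(X)=\Gamma,\qquad
(c_1^{\circ*}I)^m\subset c_2^{\circ*}I.
\end{equation}

\emph{2. Reduction modulo primes.} Put $e=\iota^{-1}(1_c)\in T^!(c)$. The
bimodules $M^!_c$ and $M^*_c$ can be described by the functors $f_!$ and $f^*$
alone. They therefore make sense over $R$, and are functorial under base change.
By continuity and (H1), after localizing $R$, all the data above are defined
over $R$. The relations $\iota(e)=1_c$, $\int_ce=[M,u]$ and \eqref{inv} then hold
over $R$. We also invert $(2m)!$.

Take a morphism $R\rightarrow\F_q$, and a prime $\ell$ not dividing $q$. For a
correspondence $c$ over $R$, let $c^{(q)}$ be the correspondence
$(\Fr\circ c_1,c_2)$ over $\overline{\F}_q$. Its fixed points are the solutions
of $c$ in the Frobenius field.

The $\ell$-adic realization commutes with $f_!$ and $f^*$ \cite{CD2,RS}. The
realization $A$ of a motive defined over $\F_q$ has a natural isomorphism
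$\Fr^*A\cong A$, compatible with these functors. We obtain maps from $T^!(c)$
and $T^*(c)$, taken over $R$, to $T^!_\ell(c^{(q)})$ and $T^*_\ell(c^{(q)})$.
They commute with $\iota$ and with push-forward. For the identity correspondence
of the base, they send $[M,u]$ to the alternating trace $t$ in the statement.

\emph{3. The trace formula.} Let $j:c\rightarrow\bar c$ be the inclusion. The
class $j_!e$ lies in $T^!(\bar c)=T^*(\bar c)$. Let us compute its restriction to
$c^\circ$. By \eqref{inv}, we have $c_1^{\circ*}j_!=j_!c_1^*$. So for a triple
$(P,a,b)$ on $c$, the restriction of $(j_!a)^\sharp$ to $\Gamma^\circ$ is
$j_!(a^\sharp)$. It follows that the restriction of $\iota j_!(P,a,b)$ to
$c^\circ$ is $j_!\iota(P,a,b)$. Since $\iota(e)=1_c$, we get
$$(j_!e)|_{c^\circ}=[j_!\one,v],$$
where $v$ is the extension by zero of $c_{2!}c_2^*\one\rightarrow\one$.

The sets $X_\alpha$ are stable under Frobenius. So every fixed point of
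$\bar c^{(q)}$ lies in $\Gamma^\circ$. By (C3), $t$ is the degree of the
Lefschetz--Verdier class of $(j_!\Q_\ell,v)$ on the proper scheme
$\Fix(\bar c^{(q)})$.

Since $q\geq2m$, the correspondence $(c^\circ)^{(q)}$ satisfies the hypothesis of
(C4) along $\partial$. The sheaf $j_!\Q_\ell$ vanishes there, so the boundary
contributes nothing. On $\Gamma$, the map $c_2$ is \'etale, and $\Fr\circ c_1$ has
zero differential. Hence each fixed point in $\Gamma$ is isolated. By (C4),
applied in a neighbourhood of such a point, it contributes $1$. So $t$ is the
number of solutions of $c$.
\end{proof}

\end{document}
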